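# Converse theorems for few-valued cross correlation of m-sequences of different lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** One infinite family of decimations is known for which binary m-sequences of lengths $2^{2n}-1$ and $2^n-1$ have at most four cross-correlation values, and it is conjectured to be complete apart from small exceptions. We prove the three-valued conjecture of Helleseth, Kholosha and Ness for every $n$ without small prime factors, in particular for all large primes. For every $n$ we characterize the known family by a congruence. For odd $n$ we show that only $2^{O(n^{5/6})}$ decimations can be four-valued. The main tool is a Weil-type bound for exponents with few nonzero signed binary digits.

## 1. Known and new results

Let $n\ge2$, $q=2^n$ and $N=q-1$. Let $\alpha$ be primitive in $\mathbb F_{q^2}$ and put $\beta=\alpha^{q+1}$. For a unit $d$ modulo $N$, define
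$$C_d(\tau)=\sum_{t=0}^{q^2-2}(-1)^{\mathrm{Tr}_{2n}(\alpha^t)+\mathrm{Tr}_n(\beta^{d(t+\tau)})}.$$
Call $d$ *standard* if $d(2^l+1)\equiv2^i\pmod N$ for some $i\geq0$ and $0\le l<n$. The case $l=0$ is the two-valued Kasami case.

### Previous work

The problem was introduced by Ness and Helleseth [1]. Helleseth, Kholosha and Ness [2] proved that $C_d$ is three-valued for standard $d$ with $\gcd(l,n)=1$. Helleseth, Kholosha and Johanssen [3] proved that it is four-valued for $d=(2^n+1)/(2^l+1)$, where $l>1$ and $n/l\ge3$ is an odd integer.

The most general result is [4]. For standard $d$ with $l>0$ and $g=\gcd(l,n)$, the values of $(C_d+1)/q$ are $-2^g,0,1$, together with $-1$ if $g>1$, and their frequencies are known. Two converses were conjectured.

**Conjecture A** [2]. If $C_d$ is three-valued, then $d$ is standard with $\gcd(l,n)=1$.

**Conjecture B** [4]. If $n\ge6$ and $C_d$ takes at most four values, then $d$ is standard.

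To my knowledge, the only evidence so far is exhaustive search for $n\le16$ [1, 3]. Later papers such as [5, 6] construct families for other pairs of periods.

### New results

**Theorem 1.** Suppose that $n$ has no prime factor below $10^{366}$. Then $C_d$ takes at most three values if and only if $d$ is standard with $l=0$ or $\gcd(l,n)=1$.

Thus Conjecture A holds for a set of $n$ of positive density containing all large primes. The next two theorems place no condition on the prime factors of $n$, apart from a distinction by parity.

**Theorem 2.** Let $d$ be nonstandard.

(a) Some value of $C_d+1$ has 2-adic valuation at most $11n/12$. In particular, the standard decimations are exactly those for which $C_d\equiv-1\pmod q$.

(b) If $C_d$ takes at most three values, then $\max_\tau|C_d(\tau)+1+q|\ge q^{25/24}$.

(c) If $C_d$ takes at most three values other than $-1-q$, then the cyclic binary expansion of $1/d$ or of $3/d$ modulo $N$ has fewer than 60 runs of ones. Hence there are $O(n^{118})$ such $d$.

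Part (c) covers all four-valued correlations that take the value $-1-q$, as those of [3, 4] do.

**Theorem 3.** The number of $d$ for which $C_d$ takes at most four values other than $-1-q$ is at most $2^{O(n^{5/6})}$ for odd $n$, and at most $2^{n/2+O(n^{5/6})}$ for even $n$.

For comparison, there are $2^{n-o(n)}$ decimations in all. Theorem 1 follows from Theorem 2 and the next estimate, which does not depend on the size of the exponents.

**Theorem 4.** Let $dA\equiv B\pmod N$, where $A,B$ are units modulo $N$ and are sums of terms $\pm2^c$, with at most $k$ terms in total. Let $L$ be a positive integer such that every prime factor of $n$ exceeds $L^k$. Then, for all $\tau$,
$$|C_d(\tau)|\le(30kL^k)^{6L^k}q^{1+12/L}.$$

We do not settle Conjecture A for $n$ with a small prime factor, and we do not settle Conjecture B. The constants are not optimized.

## 2. Character sums and divisibility

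Put $e=d^{-1}\bmod N$. Represent $x\in\mathbb Z/N$ by the $n$ binary digits of its least nonnegative residue. Let $s(x)$ be the number of ones and $\rho(x)$ the number of cyclic runs of ones. Then
$$s(x+y)\le s(x)+s(y),\qquad s(-x)=n-s(x)\quad(x\ne0).$$
Define
$$h=h_n(e)=\max_{j\in\mathbb Z/N}\bigl(s(ej)-2s(j)\bigr).$$
The decimation $d$ is standard exactly when $s(e)\le2$. In that case $h=0$ by subadditivity. Otherwise $j=1$ shows that $h\ge1$.

Let $\psi(x)=(-1)^{\mathrm{Tr}_n(x)}$, and put
$$K(c)=\sum_{x\in\mathbb F_q^*}\psi(x+c/x),\qquad \Sigma(a)=\sum_{z\in\mathbb F_q^*}\psi(z)K(az^e).$$
Fix $c\in\mathbb F_q^*$ and $b\in\mathbb F_q$, and consider the roots of $X^2+bX+c$. The number of $x\in\mathbb F_q^*$ with $x+c/x=b$ and the number of $y\in\mathbb F_{q^2}$ with $y^{q+1}=c$, $y+y^q=b$ add up to 2. Hence $\sum_{y^{q+1}=c}\psi(y+y^q)=-K(c)$. Grouping the terms of $C_d$ by the norm of $\alpha^t$ gives
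$$C_d(\tau)=-\Sigma(\beta^{-\tau}).$$

We use the function $U(a)=(q+1-\Sigma(a))/q$ on $\mathbb F_q^*$. Its values are those of $(C_d+1+q)/q$. Write $v$ for the 2-adic valuation and $m_k=\sum_aU(a)^k$.

**Lemma 5.** We have $m_1=q$ and $v(m_k)\ge(3-k)n$ for $k\ge2$. If $h\ge1$, then $\min_av(U(a))=-h$.

*Proof.* Let $\omega$ be the Teichmüller character and $G_j=\sum_{x\ne0}\omega^{-j}(x)\psi(x)$. Stickelberger's theorem says that $v(G_j)=s(j)$. Substituting $y=az^e/x$ gives $\sum_a\Sigma(a)\omega^{-j}(a)=G_j^2G_{-ej}$. So $\widehat U(j)=\sum_aU(a)\omega^{-j}(a)$ satisfies $\widehat U(0)=q$ and, for $j\ne0$,
$$v(\widehat U(j))=2s(j)+s(-ej)-n=2s(j)-s(ej).$$
Since $N$ is odd, Fourier inversion shows that $U$ and $\widehat U$ have the same minimum valuation. This proves the last assertion.

Next,
$$m_k=N^{1-k}\sum_{j_1+\dots+j_k=0}\ \prod_i\widehat U(j_i).$$
The term with all $j_i=0$ is $q^k$. In every other term, subadditivity gives $\sum s(j_i)\ge n$ and $\sum s(-ej_i)\ge n$. Such a term has valuation at least $3n-kn$. ∎

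The following use of moments is in the spirit of D. J. Katz's work on sequences of equal length [7].

**Lemma 6.** Suppose that $h\ge1$ and that $U$ takes exactly $r$ nonzero values. Then
$$r\ge3\qquad\text{and}\qquad h<(1-2/r)n.$$
If $U$ takes at most three values in all, then $\max|U|\ge2^{h/2}$.

*Proof.* The function $2^hU$ is integer-valued, and the set $D$ on which it is odd is nonempty. Let $f_1$ be the product of $X-b$ over its odd values $b$. Let $f_0$ be $X$ times the same product over its nonzero even values.

These monic polynomials are coprime modulo 2, and $\deg f_0f_1=r+1$. By the Chinese remainder theorem there is $P\in\mathbb Z_2[X]$ of degree at most $r$ with $P\equiv1\pmod{f_1}$ and $P\equiv0\pmod{f_0}$. Writing $P=\sum_{k=1}^rp_kX^k$, we obtain
$$|D|=\sum_aP(2^hU(a))=\sum_{k=1}^rp_k2^{kh}m_k.$$
Since $0<|D|<q$, some term has valuation less than $n$. By Lemma 5, $kh+(3-k)n<n$ for some $2\le k\le r$. This gives $h<(1-2/r)n$, and so $r\ge3$.

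If $U$ takes at most three values, it therefore takes exactly three, $U_1,U_2,U_3$, all nonzero, and $h<n/3$. Let $\sigma_i$ be their elementary symmetric functions. Summing $\prod_i(U(a)-U_i)=0$ over $a$ gives
$$N\sigma_3=m_3-\sigma_1m_2+\sigma_2m_1.$$
Every term on the right has nonnegative valuation. Number the values so that $v(U_1)=-h$. Then $U_2U_3$ is a nonzero element of $\mathbb Z[1/2]$ of valuation at least $h$, so $|U_2U_3|\ge2^h$. ∎

## 3. Binary digits and the proof of Theorem 2

Write $\{\cdot\}$ for the fractional part and $\|\cdot\|$ for the distance to the nearest integer. For $x\in\mathbb Z/N$ and $p\in\mathbb Z/n$, put $\xi_p=\{2^px/N\}$. The binary expansion of $\xi_p$ repeats a rotation of the digits of $x$, so $\sum_p\xi_p=s(x)$. We also have
$$\sum_p(1-\cos2\pi\xi_p)\ge3\rho(x).\tag{1}$$
Indeed, $\|\xi_p\|>1/4$ for exactly $2\rho(x)$ indices. Those with $\|\xi_p\|\ge1/3$ contribute at least $3/2$ each. If $1/4<\|\xi_p\|<1/3$, then $\|\xi_{p+1}\|>1/3$, and we pair $p$ with $p+1$. With $c=\cos2\pi\xi_p\in(-1/2,0)$, the pair contributes $3-c(1+2c)\ge3$.

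**A random multiplier.** Let $\nu_0,\dots,\nu_{n-1}$ be independent Poisson variables of mean $\lambda$. Put
$$j=\sum_p\nu_p2^p,\qquad Z=\{ej/N\},\qquad \phi(m)=\mathbb E\exp(2\pi imZ).$$
Then $s(j)\le\sum\nu_p$, and $\{2Z\}$ has the same law as $Z$. The Poisson characteristic function and (1) now give
$$h/n\ge\mathbb EZ-2\lambda,\qquad \phi(2m)=\phi(m),\qquad|\phi(m)|\le\exp(-3\lambda\rho(me)).\tag{2}$$

We use Vaaler's inequality [8]. For $M\ge1$ and all real $z$,
$$\Bigl|\{z\}-\frac12+\sum_{m=1}^M\frac{w_m}{\pi m}\sin2\pi mz\Bigr|\le\frac1{2M+2}+\sum_{m=1}^M\frac{M+1-m}{(M+1)^2}\cos2\pi mz.\tag{3}$$
Here $w_m=\pi t(1-t)\cot\pi t+t\in[0,1]$, with $t=m/(M+1)$.

**Lemma 7.** If $s(e)\ge3$, then $h\ge n/12$. If $\rho(e)\ge60$ and $\rho(3e)\ge60$, then $h>n/3$.

*Proof.* Put $k=s(e)\geq3$ and $\rho=\rho(e)$.

First suppose that $\rho\le6$. The set $E\subset\mathbb Z/n$ of positions of ones in $e$ is a union of $\rho$ intervals, so $|E-E|\le2\rho k-\rho^2$. Choose a maximal set $J$ for which the translates $E+p$, $p\in J$, are disjoint. Maximality gives $J+(E-E)=\mathbb Z/n$.

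Put $j=\sum_{p\in J}2^p$. The translates do not cover $\mathbb Z/n$, because $ej\not\equiv0$. Hence $s(ej)=k|J|$, and
$$h\ge(k-2)|J|\ge\frac{(k-2)n}{2\rho k-\rho^2}\ge\frac n{12}.$$
The last step holds because $(12-2\rho)k+\rho^2\ge(\rho-3)^2+27>24$.

Now suppose that $\rho\ge7$. Take $M=2$ in (3) and use $\phi(2)=\phi(1)$. Since $(w_1+w_2/2)/\pi<0.28$, we get
$$\mathbb EZ\ge\tfrac13-\sqrt{\tfrac19+0.28^2}\,|\phi(1)|\ge\tfrac13-0.44|\phi(1)|.$$
With $\lambda=0.07$, (2) gives $h/n\ge\frac13-0.44\exp(-1.47)-0.14>\frac1{12}$.

For the second assertion take $M=4$ and $\lambda=1/40$. By (2), $|\phi(m)|\le\exp(-4.5)$ for $1\le m\le4$. The sine and cosine coefficients in (3) sum to at most $\frac{25}{12\pi}+\frac25<1.07$. Therefore
$$h/n\ge0.4-1.07\exp(-4.5)-0.05>1/3.\qquad∎$$

*Proof of Theorem 2.* Part (a) follows from Lemmas 5 and 7, and part (b) from Lemmas 6 and 7. In part (c), Lemma 6 gives $h<n/3$, so $\rho(e)<60$ or $\rho(3e)<60$. At most $2\binom n{2\rho}$ residues have $\rho$ runs, and multiplication by 3 is at most three-to-one. This gives the count. ∎

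## 4. Proofs of Theorems 4 and 1

We express $\Sigma(a)$ through the fixed points of a $u$-th root of Frobenius, where $u$ is prime to $n$. Such maps occur for the Suzuki and Ree groups [9, §11], and treating conjugates as separate variables recalls Dobbertin's multivariate method [10]. A rationality argument removes the eigenvalues of modulus strictly between $q$ and $q^{3/2}$. A moment estimate, as in Hooley's method [11], removes the larger ones.

### 4.1 A uniform weak bound

**Lemma 8.** We have $|\Sigma(a)|=O(q^{11/8})$, with an absolute constant, for all $n$, all units $e$ and all $a\ne0$.

*Proof.* For $y\ne0$ we have $\sum_{z\in\mathbb F_q}K(z^e)\psi(yz)=\Sigma(y^{-e})-1$. Sum the fourth power of the left side over all $y\in\mathbb F_q$, and average over simultaneous scalings of the variables. This gives
$$(\Sigma(a)-1)^4\le\frac q{q-1}\sum_{z_1+\dots+z_4=0}\ \sum_{t\ne0}\prod_{i=1}^4K(tz_i^e).\tag{4}$$
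There are $O(q^2)$ tuples with a zero or repeated entry. By Weil's bound $|K|\le2\sqrt q$, they contribute $O(q^5)$.

For any other tuple, the $c_i=z_i^e$ are distinct and nonzero. Let $I_1=q^2-3q+3$ be the number of points of $\mathbb P^3(\mathbb F_q)$ with nonzero coordinates and $\sum c_i/x_i=0$. Let $I_2$ count those that also satisfy $\sum x_i=0$. Expanding $K$ and summing over $t$ shows that the inner sum in (4) is $q(qI_2-I_1)-1$.

The points counted by $I_2$ lie on the cubic $\sum_ic_i\prod_{j\ne i}x_j=0$ in the plane $\sum x_i=0$. This cubic meets each line $x_i=0$ only where a second coordinate vanishes. A line contained in the cubic must meet all four of these lines. After renumbering, it therefore joins the point $x_1=x_2=0$ to the point $x_3=x_4=0$. On this line $(x,x,y,y)$, the cubic equals $(c_1+c_2)xy^2+(c_3+c_4)x^2y$, which is not identically zero.

So the cubic is absolutely irreducible, and $I_2\le q+O(\sqrt q)$. Each remaining inner sum is at most $O(q^{5/2})$, and the right side of (4) is at most $O(q^{11/2})$. ∎

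### 4.2 Three quoted results

Cohomology is étale cohomology over $\overline{\mathbb F}_2$ with coefficients in $\mathbb Q_3$.

**(V)** (Varshavsky [12, Theorem 1.2.2(b),(c)], with $c_2$ the identity.) Let $X$ be proper over $\mathbb F_2$. Let $f$ be the composite of an $\mathbb F_2$-endomorphism of $X$ with the 2-power Frobenius. Let $\mathcal F$ be a constructible sheaf on $X_{\overline{\mathbb F}_2}$ with a map $f^*\mathcal F\to\mathcal F$. Then the alternating trace on $H^*(X,\mathcal F)$ is the sum of the traces on the stalks at the fixed points of $f$.

**(D)** (Deligne [13, 3.3.4].) Let $V$ be a variety over $\mathbb F_q$. Each Frobenius eigenvalue on $H_c^*(V)$ is algebraic, and there is an integer $w$ such that all its complex conjugates have modulus $q^{w/2}$.

**(K)** (N. Katz [14, Corollary of Theorem 1].) If $V\subset\mathbb A^b$ is defined by $r$ equations of degree at most $\delta$, then
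$$\sum_i\dim H_c^i(V)\le6\cdot2^r(r\delta+3)^{b+1}.$$

### 4.3 Proof of Theorem 4

**Step 1: a root of Frobenius.** By Dirichlet's theorem there is $1\le u\le L^k$ with $\|uc/n\|\le1/L$ for each exponent $c$ occurring in $A$ or $B$. The hypothesis gives $\gcd(u,n)=1$ and $u<n$. Define
$$\Phi(x_0,\dots,x_{u-1})=(x_1,\dots,x_{u-1},x_0^2).$$
This is an automorphism of the ring $\overline{\mathbb F}_2^{\,u}$ with coordinatewise operations, and $\Phi^u(x)=x^2$.

Let $m\geq1$ be prime to $u$, and let $uu'\equiv1\pmod m$. Extend the coordinates by $x_{i+u}=x_i^2$. Then $\Phi^m(x)=x$ holds exactly when $x_0\in\mathbb F_{2^m}$ and $x_i=x_0^{2^{iu'}}$. So the fixed ring $E_m$ of $\Phi^m$ is a copy of $\mathbb F_{2^m}$, and $\Phi$ generates its Galois group. We identify $\mathbb F_q$ with $E_n$ and fix $a\in E_n^*$.

The domain $R=\mathbb Z[\theta]$, $\theta=2^{1/u}$, acts on the torus $\mathbb G_m^u$ by $z^\theta=\Phi(z)$. For each exponent $c$, choose
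$$r(c)\equiv uc+\lfloor n/L\rfloor\pmod n,\qquad0\le r(c)\le2n/L.$$
Replace each term $\pm2^c$ by $\pm\theta^{r(c)}$ to obtain $\tilde A,\tilde B\in R$. On $E_n^*$ these act as $A,B$, each composed with the same automorphism $\Phi^{\lfloor n/L\rfloor}$. Since $A\equiv eB$,
$$\Sigma(a)=\sum_{x,z\in E_n^*}\psi(f(x,z)),\qquad f(x,z)=x+z^{\tilde B}+az^{\tilde A}/x.$$

Let $V\subset\mathbb G_m^u\times\mathbb G_m^u\times\mathbb A^u$ be given by $\Phi(y)+y=f(x,z)$. It is defined over $\mathbb F_q$. The map $F=\Phi^n$, acting on all three factors, fixes $a$ and so permutes the points of $V$. Its $u$-th power is the $q$-Frobenius. Put
$$S_\kappa=\#V^{F^\kappa}-(q^\kappa-1)^2\in\mathbb Z\qquad(\kappa\ge1).$$
If $\gcd(\kappa,u)=1$, the additive Hilbert Theorem 90 gives
$$S_\kappa=\sum_{x,z\in E_{n\kappa}^*}(-1)^{\mathrm{Tr}_{n\kappa}f(x,z)}.\tag{5}$$
In particular $S_1=\Sigma(a)$.

**Step 2: eigenvalues.** The map $\Phi$ extends to a bijective morphism of $(\mathbb P^1)^{3u}$. The map $F^\kappa$ is the composite of $\Phi^{n\kappa-u}$ with the 2-power Frobenius. Apply (V) to the constant sheaf on $V$, extended by zero. It shows that $\#V^{F^\kappa}$ is the alternating trace of $F^\kappa$ on $H^*_c(V)$. Hence
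$$S_\kappa=\sum_\gamma c_\gamma\gamma^\kappa\quad(\kappa\ge1),\qquad\sum_\gamma|c_\gamma|\le4+\sum_i\dim H_c^i(V),\tag{6}$$
with distinct $\gamma$ and integers $c_\gamma$. By (D) applied to $F^u$, each $\gamma$ is algebraic, and all its conjugates have modulus $q^{w/(2u)}$ for some integer $w=w(\gamma)$.

Eliminating $y_1,\dots,y_{u-1}$ presents $V$ by the single equation $y_0^2+y_0=\sum_if(x,z)_i$. Adjoin the inverses of the $x_i$ and $z_i$ as new coordinates. Then $V\subset\mathbb A^{4u+1}$ is defined by $2u+1$ equations.

Each coordinate of $z^{\theta^{r(c)}}$ is a power of some $z_i$ with exponent at most $2q^{2/(Lu)}$. So the equations have degree at most $3kq^{2/(Lu)}$, and (K) gives
$$\sum_\gamma|c_\gamma|\le4+6\cdot8^u(12ku)^{6u}q^{12/L}\le(30ku)^{6u}q^{12/L}.\tag{7}$$

**Step 3: intermediate eigenvalues cancel.** All $S_\kappa$ are rational, and the sequences $(\gamma^\kappa)_\kappa$ are linearly independent. So $\gamma\mapsto c_\gamma$ is Galois invariant. The function $w(\gamma)$ is also Galois invariant. Therefore
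$$t_w=\sum_{w(\gamma)=w}c_\gamma\gamma\qquad\text{and}\qquad t'_w=\sum_{w(\gamma)=w}c_\gamma\gamma^{-1}$$
are rational. Since $\gamma^{-1}=q^{-w/u}\bar\gamma$, we have $t'_w=q^{-w/u}t_w$.

If $t_w\ne0$, then $2^{nw/u}$ is rational. As $\gcd(u,n)=1$, this forces $u\mid w$. Hence the $\gamma$ with $q<|\gamma|<q^{3/2}$ contribute zero to $S_1$.

**Step 4: large eigenvalues cancel.** The element $\tilde A\tilde B$ acts bijectively on $E_n^*$, so it is nonzero. It therefore divides a nonzero integer in $R$, and its kernel $\Gamma$ on $(\overline{\mathbb F}_2^{\,*})^u$ is finite. The map $\Phi$ permutes $\Gamma$. Choose a positive multiple $P$ of $u$ such that $\Phi^P$ is the identity on $\Gamma$.

For $\kappa\equiv1\pmod P$ we have $\Gamma\cap E_{n\kappa}^*=\Gamma\cap E_n^*=\{1\}$. So $\tilde A$ and $\tilde B$ act bijectively on the cyclic group $E_{n\kappa}^*$. By (5), $S_\kappa$ is then a sum of the form $\Sigma(a)$ over $\mathbb F_{q^\kappa}$, for some unit exponent. Lemma 8 gives $S_\kappa=O(q^{11\kappa/8})$. Consequently
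$$\sum_{i\ge0}S_{1+Pi}X^i=\sum_\gamma\frac{c_\gamma\gamma}{1-\gamma^PX}$$
has no pole in $|X|<q^{-11P/8}$. Thus $\sum_{\gamma^P=\eta}c_\gamma\gamma=0$ whenever $|\eta|>q^{11P/8}$. In particular, the $\gamma$ with $|\gamma|\ge q^{3/2}$ contribute zero to $S_1$.

Only the terms with $|\gamma|\le q$ remain in (6) at $\kappa=1$. The theorem follows from (7) and $u\le L^k$. ∎

### 4.4 Proof of Theorem 1

For standard $d$, the number of values is given by the results quoted in Section 1. Suppose that $d$ is nonstandard and $C_d$ takes at most three values.

Each run of ones is a difference of two powers of 2 modulo $N$. By Theorem 2(c), $e$ or $3e$ is therefore a sum of at most 118 terms $\pm2^c$. Since $n$ is odd, 3 is a unit modulo $N$.

Apply Theorem 4 with $(A,B)=(e,1)$ or $(3e,2+1)$, and with $k=120$, $L=1000$. Since $n\ge10^{366}$,
$$|C_d|\le2^{10^{364}}q^{1.012}\le q^{1.022}.$$
Hence $|C_d+1+q|\le3q^{1.022}<q^{25/24}$, contradicting Theorem 2(b). ∎

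## 5. Proof of Theorem 3

Let $\mathcal E_n$ be the set of units $e$ modulo $N$ with $h_n(e)<n/2$, and set $|\mathcal E_1|=1$. By Lemma 6 it suffices to bound $|\mathcal E_n|$.

Put $\ell=\lceil\sqrt n\rceil$. Call a residue modulo $N$ *short* if it has the form $m+m'2^p$ with $|m|,|m'|\le4^\ell$ and $0\le p<n$.

**Lemma 9.** For large $n$ and every $e\in\mathcal E_n$, there is a nonzero short residue $\mu$ with $\rho(\mu e)<n^{4/5}$.

*Proof.* Suppose not. Use the random multiplier of Section 3 with $\lambda=t/n$, where $t=\sqrt\ell/10$. By (2), every nonzero short $\mu$ satisfies
$$|\phi(\mu)|\le\exp(-0.3\,n^{1/20}).$$
Up to this error, $Z$ has the same Fourier coefficients at short frequencies as a uniform variable $Z_0$ on $\frac1N\mathbb Z/\mathbb Z$.

The function $b(z)=2\{z\}-2\{z+\frac12\}$ equals $1$ if the first binary digit of $\{z\}$ is one, and $-1$ otherwise. Take $M=n^2$ in (3). This gives trigonometric polynomials $b^*,\Delta$ of degree at most $n^2$, with bounded coefficients, such that $|b-b^*|\le\Delta\le2$. The constant term of $\Delta$ is $O(n^{-2})$.

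Consider a product of at most three factors $b(2^pZ)$, with at most one $p$ outside $[0,\ell)$. Replacing $b$ by $b^*$ changes it by $O(\sum\Delta(2^pZ))$, where the sum is over its factors. All frequencies in the new product and in this error bound are short. So the expectation of the product is within $O(n^{-2})$ of its value for $Z_0$.

The vector $(b(2^pZ_0))_p$ is uniform on $\{\pm1\}^n$ with one point removed. Up to $O(n^{-2})$, we may therefore compute such expectations with independent uniform signs. Put
$$Y=\sum_{p=0}^{n-1}b(2^pZ)=2s(ej)-n,\qquad W=\Bigl(\sqrt\ell+\sum_{p=0}^{\ell-1}b(2^pZ)\Bigr)^2.$$
Expanding gives
$$\mathbb EW=2\ell+O(1/n),\qquad\mathbb E(YW)=2\ell^{3/2}+O(1).$$

On the other hand, $h<n/2$ gives $Y<4s(j)\le4\Pi$, where $\Pi=\sum\nu_p$ is Poisson of mean $t$. We have $0\le W\le4\ell^2$, and $\mathbb E(\Pi\,1_{\Pi>2t})$ is exponentially small in $t$. Hence
$$\mathbb E(YW)\le8t\,\mathbb EW+o(1)=1.6\,\ell^{3/2}+o(1),$$
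a contradiction. ∎

Thus each $e\in\mathcal E_n$ solves one of $2^{O(n^{5/6})}$ congruences $\mu e\equiv y\pmod N$, where $\mu=m+m'2^p$ is nonzero and short and $\rho(y)<n^{4/5}$. Each congruence has at most $g=\gcd(\mu,N)$ solutions.

The number $g$ divides both of the nonzero integers $m+m'2^p$ and $m2^{n-p}+m'$. So $g\le2^{n/2+2\ell+1}$, which proves the bound for even $n$.

Now let $n$ be odd. If $mm'=0$, then $g\le4^\ell$. Otherwise, multiplying the congruence by a power of 2 and changing $p$, we may assume that $m$ and $m'$ are odd. There are three cases.

1. **$|m|\ne|m'|$.** By Dirichlet's theorem there are $1\le u\le\lceil n^{1/4}\rceil$ and $|u'|\le n^{3/4}$ with $up\equiv u'\pmod n$. Then $m^u\equiv(-m')^u2^{u'}\pmod g$. The two sides are different rational numbers, because their odd parts differ. Clearing denominators gives $g\le2^{O(n^{3/4})}$.

2. **$m'=m$.** Since $n$ is odd, $\gcd(2^p+1,N)=1$. So $g\le4^\ell$.

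3. **$m'=-m$.** Put $n'=\gcd(p,n)<n$ and $N'=2^{n'}-1$, so that $g\mid mN'$. Restricting $j$ to multiples of $N/N'$, whose digits have period $n'$, gives $h_n(e)\ge(n/n')h_{n'}(e)$. Hence $e\bmod N'$ lies in $\mathcal E_{n'}$. The number of solutions with a given residue modulo $N'$ is at most
$$\gcd(g,N/N')\le|m|\gcd(N',N/N')\le4^\ell n,$$
because $N/N'\equiv n/n'\pmod{N'}$.

Therefore, for odd $n>1$,
$$|\mathcal E_n|\le2^{O(n^{5/6})}\max_{n'\mid n,\ n'<n}|\mathcal E_{n'}|.$$
Since $n'\le n/3$, iteration gives $|\mathcal E_n|\le2^{O(n^{5/6})}$. ∎
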